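\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Optimal matching of random points on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean cost of the optimal matching of two random samples is determined, up to constant factors, on Ahlfors regular spaces which satisfy a Poincar\'e inequality and a capacity bound with an anomalous exponent. This gives the exact rate of convergence of the empirical measure in the Wasserstein distance $W_p$, for every $1<p<\infty$, on the generalized Sierpi\'nski carpets. There are three regimes. All of them occur on the Menger sponge, where a single critical value of $p$ carries a correction $\log n$.
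\end{abstract}

\tableofcontents

\section{Introduction}

The cost of pairing two random clouds of points reflects two features of a space: how densely the points lie, and how easily a surplus of points can be moved from one region to another. Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent points with law $\mu$ in a metric space $(X,d)$ and put
\[
M_p(n)=\E\min_{\pi}\frac1n\sum_{i=1}^n d(X_i,Y_{\pi(i)})^p ,
\]
where $\pi$ runs over the permutations. For the uniform measure on $[0,1]^\alpha$ it is classical that
\begin{equation}\label{cube}
M_p(n)\simeq n^{-p/2},\qquad (\log n/n)^{p/2},\qquad n^{-p/\alpha}
\end{equation}
for $\alpha=1$, $\alpha=2$ and $\alpha\ge3$ respectively. The planar case is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} (see \cite{T}, \cite{L} for the others). Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} proposed to compute the cost by linearization, and Ambrosio, Stra and Trevisan \cite{AST} made this rigorous on manifolds.

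Much less is known if the space is not smooth. Assume that balls of radius $R$ have measure of order $R^\alpha$. Hierarchical partitions, as used by Boissard, Le Gouic \cite{BL}, Fournier, Guillin \cite{FG} and Weed, Bach \cite{WB}, give the sharp order $n^{-p/\alpha}$ for $p<\alpha/2$. For $p>\alpha/2$ the known bounds are
\begin{equation}\label{old}
c\max\{n^{-p/\alpha},n^{-p/2}\}\le M_p(n)\le Cn^{-1/2}.
\end{equation}
The Sierpi\'nski gasket and the Sierpi\'nski carpet have $\alpha<2$, so on them \eqref{old} leaves a polynomial gap for every $p>1$. Matching on fractals was considered for $p=1$ in \cite{ACS} and numerically in \cite{DA}. To our knowledge the exponent of $M_p(n)$ on the gasket or the carpet was not known for any $p>1$.

Our aim is to find the counterpart of \eqref{cube} for such spaces. The answer involves, besides $\alpha$, the walk dimensions of the space.

\subsection{Basic definitions}

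Let $(X,d)$ be a compact metric space of diameter $D>0$ whose metric is bi-Lipschitz equivalent to a geodesic one, and let $\mu$ be a Borel probability measure on $X$. Balls $B=B(x,R)$ are closed, $tB=B(x,tR)$, and $f_A$ is the mean of $f$ over $A$. If $\mu_n$ is the empirical measure of $X_1,\dots,X_n$, then convexity and the triangle inequality give
\begin{equation}\label{MW}
\E W_p^p(\mu_n,\mu)\le M_p(n)\le 2^p\,\E W_p^p(\mu_n,\mu).
\end{equation}

\begin{definition}\label{denergy}
Let $1<r<\infty$. An $r$-energy on $X$ is a linear space $\mathcal F\subset C(X)$ containing the constants, with a finite Borel measure $\Gamma(f)$ for each $f\in\mathcal F$, such that
\begin{enumerate}
\item $f\mapsto\Gamma(f)(A)^{1/r}$ is a seminorm for each Borel set $A$,
\item $\Gamma(f)(A)=0$ if $A$ is open and $f$ is constant on $A$,
\item $|f|\in\mathcal F$ and $\Gamma(|f|)\le\Gamma(f)$.
\end{enumerate}
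The total mass of $\Gamma(f)$ is denoted by $\En(f)$.
\end{definition}

\begin{definition}\label{dcond}
Let $\alpha,\beta>0$. The following conditions are required with a constant $K\ge1$, for all $B=B(x,R)$ with $0<R\le D$. The volume condition $(\mathbf V_\alpha)$ holds if
\begin{equation}\label{V}
K^{-1}R^\alpha\le\mu(B)\le KR^\alpha .
\end{equation}
The Poincar\'e inequality $\mathbf{PI}_r(\beta)$ holds if for all $f\in\mathcal F$
\begin{equation}\label{PI}
\int_B|f-f_B|^r\,d\mu\le KR^\beta\,\Gamma(f)(KB).
\end{equation}
The capacity bound $\mathbf{Cap}_r(\beta)$ holds if there is a $\varphi\in\mathcal F$ with $0\le\varphi\le1$ and
\begin{equation}\label{Cap}
\varphi=1\text{ on }B,\qquad \varphi=0\text{ outside }KB,\qquad \En(\varphi)\le KR^{\alpha-\beta}.
\end{equation}
The exponent $\beta$ is called the $r$-walk dimension.
\end{definition}

\begin{notation}
To $r$ and $\beta$ we attach the exponents
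\begin{equation}\label{exps}
q=\frac r{r-1},\qquad s=\frac\beta r,\qquad p=\frac\beta{r-1}.
\end{equation}
Thus $p=qs$ and $pr=p+\beta$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The constants $c,C>0$ never depend on $n$.
\end{notation}

The proofs are carried out on graphs. Let $G$ be a finite connected graph with graph distance $d$ and diameter $D\ge2$. It carries a measure $m$ with $K^{-1}\le m(x)\le K$, whose total mass $n=m(G)$ is an integer. For a function $u$ on $G$ let
\[
|\nabla u|(x)=\Big(\sum_{y\sim x}|u(x)-u(y)|^r\Big)^{1/r},\qquad
\Gamma(u)(A)=\sum_{x\in A}|\nabla u|^r(x),\qquad \En(u)=\Gamma(u)(G).
\]
On $G$ the conditions of Definition \ref{dcond} are understood with $m$ in place of $\mu$ and for $1\le R\le D$.

\begin{definition}
The transport cost of two measures of equal mass on $G$ is
\[
T(\nu,\nu')=\min_\pi\sum_{x,y}\pi(x,y)d(x,y)^p ,
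\]
where $\pi\ge0$ has marginals $\nu$ and $\nu'$. We place $n$ independent points with law $m/n$ on $G$, and $N(x)$ denotes the number of points at $x$.
\end{definition}

\subsection{Statement of the results}

\begin{theorem}\label{tmain}
Assume that $X$ satisfies $(V_\alpha)$ and has an $r$-energy with $PI_r(\beta)$ and $Cap_r(\beta)$, where $\beta\ge r$. Then for $p=\beta/(r-1)$ and all $n\ge2$
\[
M_p(n)\simeq\E W_p^p(\mu_n,\mu)\simeq
\begin{cases}
n^{-q/2} & \text{if } \beta/r>\alpha/2,\\
n^{-p/\alpha}\log n & \text{if } \beta/r=\alpha/2>1,\\
n^{-p/\alpha} & \text{if } \beta/r<\alpha/2 .
\end{cases}
\]
\end{theorem}

This is deduced from its discrete form.

\begin{theorem}\label{tgraph}
If $(G,m)$ satisfies $(V_\alpha)$, $PI_r(\beta)$ and $Cap_r(\beta)$ with $\beta\ge r$, then
\[
\frac1n\,\E\,T(N,m)\simeq
\begin{cases}
D^{q(s-\alpha/2)} & \text{if } s>\alpha/2,\\
\log D & \text{if } s=\alpha/2>1,\\
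1 & \text{if } s<\alpha/2,
\end{cases}
\]
with constants depending only on $\alpha,\beta,r$ and $K$.
\end{theorem}

\begin{remark}
The only case left out is $\alpha=2$, $\beta=r$. The formula of the middle line is false there in general, as the unit square shows by \eqref{cube}. When $\beta>r$, the power $p/2$ of the logarithm in \eqref{cube} is replaced by $1$, whatever the value of $p$.
\end{remark}

For $r=2$ the cost $d(x,y)^\beta$ is of the order of the time in which the diffusion covers the distance $d(x,y)$, and the three regimes are separated by the spectral dimension $2\alpha/\beta$.

\begin{corollary}\label{cheat}
Assume $(V_\alpha)$, and let $X$ carry a strongly local regular symmetric Dirichlet form whose heat kernel is bounded above and below, for $0<t\le1$, by expressions of the form
\begin{equation}\label{HK}
c_1t^{-\alpha/\beta}\exp\Big[-c_2\big(d(x,y)^\beta/t\big)^{\frac1{\beta-1}}\Big],\qquad\beta>2 .
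\end{equation}
Then $M_\beta(n)$ is of order $1/n$, $(\log n)/n$ or $n^{-\beta/\alpha}$ according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$. In particular $M_p(n)\simeq1/n$ on the Sierpi\'nski gasket for $p=\log5/\log2$.
\end{corollary}

Letting $r$ vary, we reach every $p$. The generalized Sierpi\'nski carpets of \cite{BB} are taken with the Euclidean metric and the normalized Hausdorff measure. They have an $r$-walk dimension $\beta_r$ for every $r$. This is due to Murugan and Shimizu \cite{MS} for the standard carpet, and it is proved in the preprint \cite{GSC} in general.

\begin{theorem}\label{tcarpet}
Let $X$ be a generalized Sierpi\'nski carpet of dimension $\alpha$. For each $1<p<\infty$ there is exactly one $r>1$ with $\beta_r=p(r-1)$, and Theorem \ref{tmain} applies with this $r$. Write $q(p)=r/(r-1)$.
\begin{enumerate}
\item If $\alpha<2$, in particular on the standard carpet, then $M_p(n)\simeq n^{-q(p)/2}$ for all $1<p<\infty$.
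\item On the Menger sponge there is a $p_c\in(1,\infty)$ such that
\[
M_p(n)\simeq
\begin{cases}
n^{-p/\alpha} & \text{if } 1<p<p_c,\\
n^{-p/\alpha}\log n & \text{if } p=p_c,\\
n^{-q(p)/2} & \text{if } p>p_c,
\end{cases}
\]
and $q(p)/2<p/\alpha$ in the last case.
\end{enumerate}
\end{theorem}

Our method has several predecessors. In smooth spaces $W_p$ is compared with a negative Sobolev norm of the same exponent $p$, see \cite{P}, \cite{AST}, \cite{L}. Section \ref{strans} gives the version needed here, in which the exponent of the norm is $q$. The absorption step in it is known to us from \cite{GHO}. The critical case needs a quantitative form of the singularity of energy measures. For this we use the chain argument of Kajino and Murugan \cite{KM} (see Yang \cite{Y} for $r\ne2$) and a discrete version of the Whitney blending of Eriksson-Bique \cite{EB}.

Section \ref{sprel} collects covering lemmas and Section \ref{strans} treats the transport cost. Theorem \ref{tgraph} is proved in Section \ref{snoncrit} for $s\ne\alpha/2$ and in Section \ref{scrit} for $s=\alpha/2$. The other results are derived in Section \ref{sfrac}.

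\section{Definitions and preliminaries}\label{sprel}

Until the end of Section \ref{scrit} the assumptions of Theorem \ref{tgraph} are in force. Measures on $G$ are identified with functions, and $\la u,h\ra=\sum_xu(x)h(x)$.

\subsection{The volume}

By $(V_\alpha)$ the degrees are bounded, $n\simeq D^\alpha$, and $m(2B)\lesssim m(B)$ for balls of any radius.

We use the dyadic cubes of Christ \cite{Ch}, in the form given in \cite{HK}. There are constants $a\ge2$, $C_0\ge1$ and partitions $\Q_0,\dots,\Q_L$ of $G$, each refining the next, with the following properties. The elements of $\Q_0$ are single points and $\Q_L=\{G\}$. With $R_k=a^k$ we have $R_L\simeq D$, and each $Q\in\Q_k$ has a centre $z_Q$ such that
\begin{equation}\label{cubes}
B(z_Q,R_k/C_0)\subset Q\subset B(z_Q,C_0R_k).
\end{equation}
Hence $m(Q)\simeq R_k^\alpha$, and for fixed $k$ and $C$ the balls $B(z_Q,CR_k)$, $Q\in\Q_k$, have bounded overlap. A cube is always considered together with its level $k$. For $k<L$ the element of $\Q_{k+1}$ containing $Q$ is denoted by $Q^+$.

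\subsection{The energy}

The inequality \eqref{PI} extends trivially to $R>D$. It implies that if $A,A'\subset B=B(x,R)$, $R\ge1$, and $m(A)\simeq m(A')\simeq m(B)$, then
\begin{equation}\label{means}
|u_A-u_{A'}|^r\lesssim\frac{R^\beta}{m(B)}\,\Gamma(u)(KB).
\end{equation}

Every ball $B$ of radius $R\ge1$ has a \emph{cutoff}, by which we mean a function $0\le\varphi\le1$ with
\begin{equation}\label{cutoff}
\varphi=1\text{ on }B,\qquad\varphi=0\text{ outside }2B,\qquad\En(\varphi)\lesssim R^{-\beta}m(B).
\end{equation}
For $R<K$ or $R>D$ take the indicator of $B$. Otherwise cover $B$ by boundedly many balls of radius $R/K$ centred in $B$, and take the maximum of the functions given by \eqref{Cap}.

\begin{definition}
For a signed measure $h$ with $h(G)=0$ let
\[
\|h\|_*=\sup\{\la u,h\ra:\En(u)\le1\}.
\]
\end{definition}

\subsection{Scale functions}

We shall smooth functions at a scale which depends on the position.

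\begin{definition}
Let $\Lambda=40K$. A scale function is a $1$-Lipschitz function $\sigma:G\to[\Lambda,\infty)$.
\end{definition}

\begin{lemma}\label{lcover}
Let $\sigma$ be a scale function. There are points $x_i$ and functions $\psi_i\ge0$ with $\sum_i\psi_i=1$ such that the following hold, where
\[
\sigma_i=\sigma(x_i),\qquad B_i=B(x_i,\sigma_i/\Lambda),\qquad H_i=B(x_i,\sigma_i/2)=20KB_i .
\]
\begin{enumerate}
\item The $B_i$ cover $G$ and $\psi_i=0$ outside $2B_i$. The $H_i$ have bounded overlap and $\sigma_i/2\le\sigma\le3\sigma_i/2$ on $H_i$. In particular $\sum_i\sigma_i^pm(B_i)\lesssim\la\sigma^p,m\ra$.
\item Write $i\approx j$ if $d(2B_i,2B_j)\le1$. In this case $2B_i\subset20B_j$ and $m(B_i)\simeq m(B_j)$.
\item For real numbers $c_i$ let $U=\sum_ic_i\psi_i$ and $\omega_j=\max_{i\approx j}|c_i-c_j|$. Then for all $A\subset G$
\begin{equation}\label{smooth}
\Gamma(U)(A)\lesssim\sum_{j:\,d(2B_j,A)\le1}\omega_j^r\,\sigma_j^{-\beta}\,m(B_j).
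\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_i$ as a point maximizing $\sigma$ outside $B_1\cup\dots\cup B_{i-1}$, until $G$ is covered. The bounds for $\sigma$ on $H_i$ follow from the Lipschitz property. Hence the $x_i$ with $x\in H_i$ lie in $B(x,\sigma(x))$ and are $2\sigma(x)/(3\Lambda)$-separated, so their number is bounded.

Let $\rho_i=\sigma_i/\Lambda\ge1$. If $i\approx j$, then $\Lambda|\rho_i-\rho_j|\le d(x_i,x_j)\le3(\rho_i+\rho_j)$. Thus $\rho_j/2\le\rho_i\le2\rho_j$, and 2 follows.

Let $\varphi_i$ be a cutoff of $B_i$ and put $\psi_i=\max_{j\le i}\varphi_j-\max_{j<i}\varphi_j$, the empty maximum being $0$. Then $0\le\psi_i\le\varphi_i$ and $\sum\psi_i=1$. For an edge $xy$ let $I$ be the set of $i$ for which $2B_i$ contains $x$ or $y$. It has bounded size, and $i\approx j$ for all $i,j\in I$. If $j\in I$ maximizes $|\varphi_j(x)-\varphi_j(y)|$, then
\[
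|U(x)-U(y)|=\Big|\sum_{i\in I}(c_i-c_j)(\psi_i(x)-\psi_i(y))\Big|\lesssim\omega_j|\varphi_j(x)-\varphi_j(y)| .
\]
Summing the $r$-th powers and using \eqref{cutoff} we get \eqref{smooth}.
\end{proof}

\begin{lemma}\label{lstop}
For every measure $\tau\ge0$ on $G$ there is a scale function $\sigma$ such that $\la\sigma^p,m\ra\lesssim n+\tau(G)$ and
\begin{equation}\label{light}
\tau(B(x,R))\lesssim R^p\,m(B(x,R))\qquad\text{for all }x\in G,\ R\ge\sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
Call a ball $B=B(z,R)$ with integer radius $R\ge1$ heavy if $\tau(B)\ge R^pm(B)$. There are finitely many heavy balls. Let $\sigma(x)$ be the maximum of $\Lambda$ and of the numbers $R-d(x,z)$, taken over the heavy balls. If $R\ge\sigma(x)$, then $B(x,\lfloor R\rfloor+1)$ is not heavy, which gives \eqref{light}.

Select disjoint heavy balls $B(z_j,t_j)$ greedily, in order of decreasing radius. Each heavy ball $B(z,R)$ lies in some $B(z_j,3t_j)$ with $t_j\ge R$. Therefore $\sigma^p\le\Lambda^p+\sum_jt_j^p1_{B(z_j,3t_j)}$, and
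\[
\la\sigma^p,m\ra\lesssim n+\sum_jt_j^p\,m(B(z_j,t_j))\le n+\tau(G).\qedhere
\]
\end{proof}

\section{Properties of the transport cost}\label{strans}

The relation $pr=p+\beta$ enters in this section. It says that a function which oscillates by $R^p$ at scale $R$ has energy $R^p$ per unit mass.

\begin{proposition}\label{ptrans}
Let $\nu\ge0$ be a measure of mass $n$. Then
\begin{equation}\label{Tup}
T(\nu,m)\lesssim n+\|\nu-m\|_*^q .
\end{equation}
If in addition $\nu\le2m$, then
\begin{equation}\label{Tlow}
\|\nu-m\|_*^q\lesssim n+T(\nu,m).
\end{equation}
\end{proposition}

\begin{proof}
1. We start with \eqref{Tup}. Let $\nu'=m+\kappa(\nu-m)$, where $0<\kappa<1$ is fixed below. By Kantorovich duality there are $f,g$ with $f(x)-g(y)\le d(x,y)^p$ for all $x,y$ and
\[
T(\nu',m)=\la f,\nu'\ra-\la g,m\ra=\kappa\la f,\nu-m\ra-\tau(G),\qquad\tau=(g-f)m\ge0 .
\]
Apply Lemma \ref{lstop} to $\tau$ and Lemma \ref{lcover} to the resulting $\sigma$. Let $F_j$ be the maximum of $f$ on $B(x_j,\sigma_j)$. On this ball $F_j-f\le(2\sigma_j)^p+g-f$, so \eqref{light} gives
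\begin{equation}\label{onesided}
\sum_{y\in B(x_j,\sigma_j)}(F_j-f(y))\,m(y)\lesssim\sigma_j^p\,m(B_j).
\end{equation}
Put $c_i=\max_{2B_i}f$ and $U=\sum c_i\psi_i$. Then $U\ge f$, and by \eqref{onesided}
\[
\la U-f,m\ra\lesssim\sum_j\sigma_j^p\,m(B_j).
\]
If $i\approx j$, then $0\le F_j-c_i\le F_j-f_{B_i}\lesssim\sigma_j^p$, again by \eqref{onesided}. Hence $\omega_j\lesssim\sigma_j^p$, and \eqref{smooth} yields $\En(U)\lesssim\sum_j\sigma_j^pm(B_j)$.

With $Z=n+\tau(G)$ we have shown that $\la U-f,m\ra$ and $\En(U)$ are at most $C_1Z$, where $C_1\ge1$ does not depend on $\kappa$. Since $\la f,\nu\ra\le\la U,\nu\ra$,
\[
T(\nu',m)\le\kappa\|\nu-m\|_*(C_1Z)^{1/r}+\kappa C_1Z-Z+n .
\]
Take $\kappa=1/(2C_1)$. Young's inequality gives $T(\nu',m)\lesssim n+\|\nu-m\|_*^q$. Finally $T^{1/p}$ is a metric and $T(\nu,\nu')\le(1-\kappa)T(\nu,m)$. Therefore
\[
\big(1-(1-\kappa)^{1/p}\big)\,T(\nu,m)^{1/p}\le T(\nu',m)^{1/p},
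\]
and \eqref{Tup} follows.

2. For \eqref{Tlow} let $u$ be any function, and apply the two lemmas with $\tau=\Gamma(u)$. By \eqref{PI}, \eqref{light} and H\"older's inequality,
\begin{equation}\label{meanosc}
\frac1{m(B)}\sum_B|u-u_B|\,m\lesssim R^{(\beta+p)/r}=R^p\qquad\text{for }B=B(x,R),\ R\ge\sigma(x).
\end{equation}
Let $f(x)=u_{B(x,\sigma(x))}$. Doubling the radius repeatedly we get $|f(x)-u_{B(x,R)}|\lesssim R^p$ for $R\ge\sigma(x)$. Given $x$ and $y$, take $R=\max\{\sigma(x),\sigma(y),d(x,y)\}$ and compare the means over $B(y,R)\subset B(x,2R)$. This gives
\begin{equation}\label{flip}
|f(x)-f(y)|\lesssim d(x,y)^p+\sigma(x)^p+\sigma(y)^p .
\end{equation}
In particular $|f-f(x_i)|\lesssim\sigma_i^p$ on $B_i$. Together with \eqref{meanosc} this shows that
\[
\la|u-f|,m\ra\lesssim\sum_i\sigma_i^p\,m(B_i)\lesssim n+\En(u).
\]
Now sum \eqref{flip} against an optimal plan for $T(\nu,m)$. Since $\nu\le2m$, we obtain
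\[
\la u,\nu-m\ra\le3\la|u-f|,m\ra+\la f,\nu-m\ra\lesssim T(\nu,m)+n+\En(u).
\]
The supremum over all $u$ with $\En(u)\le T(\nu,m)+n$ gives \eqref{Tlow}.
\end{proof}

The measure $N$ is not bounded by $2m$. The next lemma replaces it by a conditional expectation which is.

\begin{lemma}\label{lsigns}
There is a random signed measure $\zeta$ with $\zeta(G)=0$ such that
\begin{equation}\label{Tzeta}
\E\,T(N,m)\gtrsim n+\big(\E\|\zeta\|_*\big)^q
\end{equation}
and, for every non-random function $u$,
\begin{equation}\label{khin}
\E|\la u,\zeta\ra|\gtrsim\la(u-u_G)^2,m\ra^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $G$ has more than one vertex, $m(x)/n\le1-c$, and so $(1-m(x)/n)^n\ge c$. The mass of an empty vertex has to be moved, hence
\begin{equation}\label{empty}
\E\,T(N,m)\ge\sum_xm(x)\,\mathbb P(N(x)=0)\gtrsim n .
\end{equation}

Give each sample point a fair coin and a label with law $m/n$, all independent. Let $N^+(x)$ count the points with heads and position $x$. Let $N^-(x)$ count the points with tails and label $x$. The joint law of these numbers is multinomial, and it is invariant under the exchange of $N^+(x)$ and $N^-(x)$ for any $x$. Let $\eta(x)$ be the sign of $N^+(x)-N^-(x)$, ties being decided by further fair coins. Then the $\eta(x)$ are independent fair signs, independent of the family of unordered pairs $\{N^+(x),N^-(x)\}$. Consequently
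\[
\E[N^\pm(x)\mid\eta]=\tfrac12m(x)\pm\theta(x)\eta(x),\qquad\theta(x)=\tfrac12\E|N^+(x)-N^-(x)| .
\]
Here $c\le\theta(x)\le m(x)/2$, the lower bound coming from the event $N^+(x)+N^-(x)=1$.

Given $N^\pm$ and $\eta$, the points with tails still have positions with law $m/n$. Therefore
\[
\nu:=\E[N\mid\eta]=m+\zeta,\qquad\zeta=\theta\eta-\frac{\la\theta,\eta\ra}n\,m ,
\]
and $0\le\nu\le2m$. By convexity $\E\,T(N,m)\ge\E\,T(\nu,m)$. Now \eqref{Tlow}, \eqref{empty} and Jensen's inequality give \eqref{Tzeta}. Since $\la u,\zeta\ra=\sum_x\theta(x)\eta(x)(u(x)-u_G)$, the bound \eqref{khin} is Khintchine's inequality.
\end{proof}

By \eqref{empty}, Theorem \ref{tgraph} is trivial for bounded $D$. From now on $D$ is large, so that $L\simeq\log D$.

\section{The non-critical cases}\label{snoncrit}

\subsection{The upper estimate}

Let $h=N-m$. Telescoping along the cubes and using $h(G)=0$, we have for every $u$
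\begin{equation}\label{tele}
\la u,h\ra=\sum_{k<L}\sum_{Q\in\Q_k}(u_Q-u_{Q^+})\,h(Q).
\end{equation}
For $Q\in\Q_k$ the variable $N(Q)$ is binomial with mean $m(Q)\simeq R_k^\alpha\ge1$, so
\begin{equation}\label{binom}
\E|h(Q)|^q\lesssim R_k^{\alpha q/2}.
\end{equation}
By \eqref{means} and bounded overlap, $\sum_{Q\in\Q_k}|u_Q-u_{Q^+}|^r\lesssim R_k^{\beta-\alpha}\En(u)$. H\"older's inequality now gives
\[
\|h\|_*\lesssim\sum_{k<L}R_k^{s-\alpha/r}\Big(\sum_{Q\in\Q_k}|h(Q)|^q\Big)^{1/q}.
\]
There are at most $CnR_k^{-\alpha}$ cubes of level $k$. By \eqref{binom} and Minkowski's inequality,
\[
\big(\E\|h\|_*^q\big)^{1/q}\lesssim n^{1/q}\sum_{k<L}R_k^{s-\alpha/2}.
\]
For $s\ne\alpha/2$ the sum is geometric, and \eqref{Tup} yields the upper bounds of Theorem \ref{tgraph}.

\subsection{The lower estimate}

For $s<\alpha/2$ the lower bound is \eqref{empty}. Let $s>\alpha/2$. Take $x,y$ at distance $D$ and a cutoff $\varphi$ of $B(x,D/8)$. It vanishes on $B(y,D/8)$, so $\la(\varphi-\varphi_G)^2,m\ra\gtrsim n$, while $\En(\varphi)\lesssim nD^{-\beta}$. By \eqref{khin}
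\[
\E\|\zeta\|_*\gtrsim n^{1/2-1/r}D^s\simeq n^{1/q}D^{s-\alpha/2},
\]
and \eqref{Tzeta} completes the proof of Theorem \ref{tgraph} for $s\ne\alpha/2$.

\section{The critical case}\label{scrit}

If $s=\alpha/2$, each of the $L$ levels alone costs about $n$. We show that the costs of the levels add up, because the optimal currents of different levels live on almost disjoint sets. Throughout this section $\beta>r$.

\subsection{Concentration of the energy}

For a measure $e\ge0$ put
\[
S_j(e)=\sum_{P\in\Q_j}\big(e(P)\,m(P)\big)^{1/2}.
\]
This is subadditive in $e$. By the Cauchy--Schwarz inequality it is non-decreasing in $j$.

\begin{definition}
A measure $e$ is thin at level $k$, in short $(\mathbf{TH}_k)$, if
\begin{equation}\label{thin}
e(G)\le CR_k^\alpha\qquad\text{and}\qquad S_j(e)\le C\,(R_j/R_k)^\gamma R_k^\alpha\quad\text{for }0\le j\le k .
\end{equation}
Here $C,\gamma>0$ depend only on $\alpha,\beta,r,K$.
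\end{definition}

\begin{proposition}\label{pthin}
Let $Q\in\Q_k$, $R=R_k$ and $Q^\circ=\{x:B(x,1)\subset Q\}$. Let $v$ be a function on $G$ such that
\begin{equation}\label{almin}
\En(v)\le\En(v+w)+CR^{-s}\la|w|,m\ra\qquad\text{for all $w$ vanishing outside }Q^\circ .
\end{equation}
Let $e$ be a measure on $Q$ with $e=|\nabla v|^r$ on $Q^\circ$ and $e(Q)\lesssim R^\alpha$. Then $e$ is thin at level $k$.
\end{proposition}

Write $A_P=e(P)/m(P)$. The main step is to show that the energy cannot be spread evenly over any cube, unless it is very small there.

\begin{lemma}\label{luneven}
In the setting of Proposition \ref{pthin} there is a constant $M\in\mathbb N$ with the following property. Let $P\in\Q_j$, $P\subset Q$, $M\le j\le k$. If $A_P/2\le A_{P'}\le2A_P$ for all $P'\in\Q_{j-M}$ contained in $P$, then $A_P\lesssim(R_j/R)^p$.
\end{lemma}

\begin{proof}
Put $A=A_P$, $z=z_P$, $\rho=R_j/(10C_0)$ and $\ell=R_{j-M}\ge1$. Then $B(z,10\rho)\subset P$ and $\rho/\ell=a^M/(10C_0)$. We first choose a small $\varepsilon\in(0,1/8)$ and then a large $M$. The implicit constants below depend on neither.

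The measures $e$ and $\Gamma(v)$ agree on $B(z,9\rho)$. Summing over the cubes of level $j-M$ which meet $B(x,t)$, respectively $B(z,\rho/2)$, we get
\begin{gather}
\Gamma(v)(B(x,t))\lesssim At^\alpha\qquad\text{for }x\in B(z,4\rho),\ \ell\le t\le4\rho,\label{evenup}\\
\Gamma(v)(B(z,\rho))\gtrsim A\rho^\alpha .\label{evenlow}
\end{gather}

1. We show that $v$ is almost constant. If $x\in B(z,4\rho)$ and $d(x,y)\le\ell$, then by \eqref{means} and \eqref{evenup}
\[
|v_{B(x,\ell)}-v_{B(y,\ell)}|\lesssim A^{1/r}\ell^s .
\]
Let $b=v_{B(z,\ell)}$. A shortest path from $z$ to $x\in B(z,4\rho)$ splits into at most $C\rho/\ell$ such steps, so $|v_{B(x,\ell)}-b|^r\lesssim A\rho^r\ell^{\beta-r}$. Cover $B(z,4\rho)$ by at most $C(\rho/\ell)^\alpha$ balls $B(x,\ell)$ centred in it, and use \eqref{PI} and \eqref{evenup} on each. We obtain
\begin{equation}\label{flat}
\sum_{B(z,4\rho)}|v-b|^rm\lesssim\delta A\rho^{\alpha+\beta},\qquad\delta=(\ell/\rho)^{\beta-r}.
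\end{equation}
Since $\beta>r$, the number $\delta$ tends to $0$ as $M\to\infty$.

2. We construct a competitor. Averaging over $t\in[\rho,2\rho]$ and using \eqref{evenup}, we find a $t$ for which the shell $\Sigma=\{x:|d(x,z)-t|\le2\varepsilon\rho\}$ satisfies
\[
\Gamma(v)(\Sigma)\lesssim\varepsilon A\rho^\alpha .
\]
Let $M$ be so large that $\varepsilon\rho\ge\Lambda$. Apply Lemma \ref{lcover} with
\[
\sigma(x)=\Lambda+\min\{\varepsilon\rho,|d(x,z)-t|\}\le2\varepsilon\rho,\qquad c_i=v_{B_i}.
\]
Let $F=B(z,t)$, and define $v'=U$ on $F$ and $v'=v$ outside $F$.

If $d(2B_i,F)\le1$, then $H_i\subset B(z,4\rho)$. By statement 2 of Lemma \ref{lcover} we have $\omega_i^rm(B_i)\lesssim\sum_{20B_i}|v-b'|^rm$ for every constant $b'$. Take $b'=v_{20B_i}$ and use \eqref{PI}, or take $b'=b$. This gives
\[
\omega_i^r\sigma_i^{-\beta}m(B_i)\lesssim\min\Big\{\Gamma(v)(H_i),\ \sigma_i^{-\beta}\sum_{H_i}|v-b|^rm\Big\}.
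\]
If $|d(x_i,z)-t|\le\varepsilon\rho$, then $H_i\subset\Sigma$ and we use the first bound. Otherwise $\sigma_i\ge\varepsilon\rho$ and we use the second. By \eqref{smooth}, \eqref{flat} and bounded overlap,
\begin{equation}\label{inside}
\Gamma(U)(F)\lesssim(\varepsilon+\varepsilon^{-\beta}\delta)A\rho^\alpha .
\end{equation}

Now let $x\in F$ have a neighbour $y\notin F$. Then $\sigma(x)\le\Lambda+1$. If $\psi_i(x)>0$, then $B_i$ has radius at most $4$ and lies in $B(x,12)$. So $U(x)$ is a convex combination of values of $v$ on $B(x,12)\subset\Sigma$, and
\[
|v'(x)-v'(y)|^r\lesssim\Gamma(v)(B(x,12)).
\]
These edges together contribute at most $C\,\Gamma(v)(\Sigma)$ to $\En(v')$.

3. We compare the energies. Only edges meeting $F$ are affected, and they contribute at least $\Gamma(v)(F)$ to $\En(v)$. By \eqref{evenlow}, \eqref{inside} and the last estimate,
\[
\En(v)-\En(v')\ge\big(c-C\varepsilon-C\varepsilon^{-\beta}\delta\big)A\rho^\alpha\ge\tfrac c2A\rho^\alpha
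\]
if $\varepsilon$ is small and then $M$ is large. On the other hand, by \eqref{flat} and H\"older's inequality,
\[
\la|v'-v|,m\ra\le\sum_F\big(|U-b|+|v-b|\big)m\lesssim\sum_{B(z,4\rho)}|v-b|\,m\lesssim A^{1/r}\rho^{\alpha+s}.
\]
Since $F\subset Q^\circ$, the assumption \eqref{almin} gives $A\lesssim A^{1/r}(\rho/R)^s$. This is the claim, because $qs=p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pthin}]
Let $P\in\Q_j$, $P\subset Q$, $M\le j\le k$, and let $P'$ run over its subcubes of level $j-M$. We have the identity
\[
\sum_{P'}m(P')\big(\sqrt{A_{P'}}-\sqrt{A_P}\big)^2=2\sqrt{A_P}\Big(\sqrt{e(P)m(P)}-\sum_{P'}\sqrt{e(P')m(P')}\Big).
\]
Suppose that some $A_{P'}$ lies outside $[A_P/2,2A_P]$. As $M$ is now fixed, $m(P')\simeq m(P)$, so the left hand side is at least $cA_Pm(P)$. Hence
\[
\sum_{P'}\sqrt{e(P')m(P')}\le(1-c)\sqrt{e(P)m(P)} .
\]
In the opposite case Lemma \ref{luneven} bounds the same sum by $C(R_j/R)^{p/2}m(P)$. Summing over $P$,
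\[
S_{j-M}(e)\le(1-c)S_j(e)+C(R_j/R)^{p/2}R^\alpha .
\]
Since $S_k(e)\lesssim R^\alpha$, iteration gives $S_{k-iM}(e)\lesssim(1-c')^iR^\alpha$ for $0\le iM\le k$, with a constant $c'>0$. The monotonicity of $S_j$ extends this to the remaining levels.
\end{proof}

\subsection{Summation over the levels}

\begin{lemma}\label{lsum}
Let $t\in\{q,r\}$. For each $k<L$ and $Q\in\Q_k$ let $g^Q\ge0$ be a function vanishing outside $B(z_Q,CR_k)$ such that $(g^Q)^t$ is thin at level $k$. Then
\[
\sum_{x\in G}\Big(\sum_{k<L}\sum_{Q\in\Q_k}g^Q(x)\Big)^t\lesssim nL .
\]
\end{lemma}

\begin{proof}
Put $e_k=(\sum_{Q\in\Q_k}g^Q)^t$. By bounded overlap $e_k\lesssim\sum_{Q\in\Q_k}(g^Q)^t$. So \eqref{thin} gives $e_k(P)\lesssim m(P)$ for $P\in\Q_k$, in particular $e_k(G)\lesssim n$. It also gives $S_j(e_k)\lesssim na^{-\gamma(k-j)}$ for $j\le k$. Hence for $j\le k$
\[
\sum_x\sqrt{e_j(x)e_k(x)}\le\sum_{P\in\Q_j}\sqrt{e_j(P)e_k(P)}\lesssim S_j(e_k)\lesssim na^{-\gamma(k-j)} .
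\]
Let $J=\lceil t\rceil\ge2$. Then $(\sum_ke_k^{1/t})^t\le(\sum_ke_k^{1/J})^J$, and we expand the right hand side. For $k_1\le\dots\le k_J$, H\"older's inequality yields
\[
\sum_x\prod_{i=1}^Je_{k_i}^{1/J}\le\Big(\sum_x\sqrt{e_{k_1}e_{k_J}}\Big)^{2/J}\prod_{1<i<J}e_{k_i}(G)^{1/J}\lesssim n\,a^{-2\gamma(k_J-k_1)/J}.
\]
For given $k_1$ and $l=k_J-k_1$ there are at most $(l+1)^{J-2}$ such sequences. Summation over $l$ and $k_1$ finishes the proof.
\end{proof}

\subsection{The upper estimate}

\begin{lemma}\label{lflow}
Let $Q\in\Q_k$, $k<L$ and $R=R_k$. There is a function $g^Q\ge0$, vanishing outside $B(z_Q,CR)$, such that $(g^Q)^q$ is thin at level $k$ and for all $u$
\[
|u_Q-u_{Q^+}|\le R^{s-\alpha}\sum_xg^Q(x)\,|\nabla u|(x).
\]
\end{lemma}

\begin{proof}
We have $Q^+\subset B(z_Q,2aC_0R)$. Let $\Omega$ be the union of the boundedly many cubes of level $k$ which meet $B(z_Q,2aKC_0R+1)$. Define $|\nabla_\Omega u|$ and $\En_\Omega(u)$ using only the edges with both ends in $\Omega$. The functional $\lambda(u)=R^{\alpha-s}(u_Q-u_{Q^+})$ satisfies
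\begin{equation}\label{lambda}
|\lambda(u)|\lesssim R^{\alpha/q}\,\En_\Omega(u)^{1/r},\qquad|\lambda(u)|\lesssim R^{-s}\la|u|,m\ra ,
\end{equation}
where the first bound is \eqref{means}. By this bound $\En_\Omega-r\lambda$ is well defined and coercive modulo the null space of $\En_\Omega$, so it has a minimizer $v$.

Differentiation in the direction $v$ gives $\En_\Omega(v)=\lambda(v)$, hence $\En_\Omega(v)\lesssim R^\alpha$. For any $u$ and $t>0$,
\[
rt\lambda(u)\le\En_\Omega(v+tu)-\En_\Omega(v)\le\sum_\Omega\Big[\big(|\nabla_\Omega v|+t|\nabla u|\big)^r-|\nabla_\Omega v|^r\Big].
\]
Dividing by $t$ and letting $t\to0$ we get the asserted inequality with $g^Q=1_\Omega|\nabla_\Omega v|^{r-1}$.

Let $Q'\subset\Omega$ be a cube of level $k$. If $w$ vanishes outside $(Q')^\circ$, then
\[
\En(v+w)-\En(v)=\En_\Omega(v+w)-\En_\Omega(v)\ge r\lambda(w).
\]
By \eqref{lambda} this is \eqref{almin} for $Q'$. So Proposition \ref{pthin} applies to the restriction of $(g^Q)^q=|\nabla_\Omega v|^r$ to each $Q'$. By subadditivity $(g^Q)^q$ is thin.
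\end{proof}

Now let $s=\alpha/2$ and $h=N-m$. For $Q\in\Q_k$ put $\xi_Q=R_k^{-\alpha/2}|h(Q)|$. By \eqref{tele}, Lemma \ref{lflow} and H\"older's inequality,
\[
\|h\|_*^q\le\sum_x\Big(\sum_Q\xi_Q\,g^Q(x)\Big)^q ,
\]
where $Q$ runs over the cubes of all levels $k<L$. By \eqref{binom} we have $\E\xi_Q^q\lesssim1$. Minkowski's inequality for each fixed $x$, followed by Lemma \ref{lsum}, gives $\E\|h\|_*^q\lesssim nL$. By \eqref{Tup}, $\E\,T(N,m)\lesssim n\log D$.

\subsection{The lower estimate}

\begin{lemma}\label{lpot}
There is a constant $k_0$ with the following property. Let $Q\in\Q_k$, $k_0\le k\le L-k_0$ and $R=R_k$. Then $m(Q)\le n/2$, and there is a function $v^Q$ vanishing outside $Q$ such that $(v^Q)_Q\gtrsim R^s$ and $1_Q|\nabla v^Q|^r$ is thin at level $k$.
\end{lemma}

\begin{proof}
By $(V_\alpha)$ we can choose $C_2\ge C_0$ and then $k_0$ so that $R\ge2C_0$ and the ball $B=B(z_Q,C_2R)$ has $m(B)\ge2m(Q)$. Put $\lambda(u)=R^{\alpha-s}u_Q$. For $u$ vanishing outside $Q$, the bounds \eqref{lambda} hold with $\En$ in place of $\En_\Omega$, by \eqref{means} for the sets $Q$ and $B\setminus Q$.

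Let $v^Q$ minimize $\En-r\lambda$ among such functions. As before $\En(v^Q)=\lambda(v^Q)\lesssim R^\alpha$ and \eqref{almin} holds. Proposition \ref{pthin} gives the thinness.

A cutoff $\varphi$ of $B(z_Q,R/(2C_0))$ vanishes outside $Q$. Comparing $v^Q$ with $tR^s\varphi$ we get
\[
-(r-1)\lambda(v^Q)\le(Ct^r-ct)R^\alpha .
\]
A small constant $t>0$ gives $\lambda(v^Q)\gtrsim R^\alpha$, that is, $(v^Q)_Q\gtrsim R^s$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tgraph}]
Let $s=\alpha/2$, and let $Q$ run over the cubes of the levels $k_0\le k\le L-k_0$. The function $v^Q$ has mean at least $cR_k^s$ on $Q$, and it vanishes on a set of mass at least $m(Q)$. Hence $\la(v^Q-b)^2,m\ra\gtrsim R_k^{2s+\alpha}=R_k^{2\alpha}$ for every constant $b$. By \eqref{khin}
\[
\E\sum_Q|\la v^Q,\zeta\ra|\gtrsim\sum_Qm(Q)\gtrsim nL .
\]
Put $g^Q=1_Q|\nabla v^Q|$ for these cubes and $g^Q=0$ for the others. For any choice of signs, the function $u=\sum_Q\pm v^Q$ satisfies
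\[
|u(x)-u(y)|\le\sum_Q\big(g^Q(x)+g^Q(y)\big)\qquad\text{for }x\sim y .
\]
Thus $\En(u)\lesssim nL$ by Lemma \ref{lsum}. Choosing the signs of $\la v^Q,\zeta\ra$, we get
\[
\sum_Q|\la v^Q,\zeta\ra|\lesssim(nL)^{1/r}\|\zeta\|_* .
\]
Therefore $\E\|\zeta\|_*\gtrsim(nL)^{1/q}$, and \eqref{Tzeta} gives $\E\,T(N,m)\gtrsim n\log D$.
\end{proof}

\section{From graphs to fractals}\label{sfrac}

\subsection{Discretization}

Our assumptions and conclusions are invariant under bi-Lipschitz changes of the metric. So we assume that $X$ is geodesic and has diameter $1$.

Let $n$ be large and $\varepsilon=n^{-1/\alpha}$. Let $G$ be a maximal $\varepsilon$-separated subset of $X$, and join $x\ne y$ if $d(x,y)\le3\varepsilon$. The graph distance $d_G$ then satisfies $\varepsilon d_G\simeq d$ on $G$, so $G$ has diameter $D\simeq1/\varepsilon$. Its balls are denoted by $B_G$. Take a Borel partition of $X$ into cells $E_x$, $x\in G$, with $B(x,\varepsilon/3)\subset E_x\subset B(x,\varepsilon)$. Put $m(x)=n\mu(E_x)$.

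\begin{lemma}\label{ldisc}
If $X$ satisfies $(V_\alpha)$, $PI_r(\beta)$ and $Cap_r(\beta)$, then $m(x)\simeq1$ and $(G,m)$ satisfies the same conditions, with a constant independent of $n$.
\end{lemma}

\begin{proof}
The argument is standard (cf.\ \cite{BBK} for $r=2$). The statements on the volume are clear.

Let $\varphi_x$ be given by \eqref{Cap} for $B(x,\varepsilon)$. Order $G$ and put $\psi_x=(\varphi_x-\max_{y<x}\varphi_y)_+$. Then $\sum_x\psi_x=1$. Only boundedly many $y$ matter in the maximum, so $\En(\psi_x)\lesssim\varepsilon^{\alpha-\beta}$. For a function $u$ on $G$ let $U=\sum_xu(x)\psi_x$. On an open neighbourhood of $E_x$ we have
\[
U-u(x)=\sum_{y\in B_G(x,C)}(u(y)-u(x))\psi_y .
\]
By Definition \ref{denergy} it follows that
\[
\sup_{E_x}|U-u(x)|^r+\varepsilon^{\beta-\alpha}\,\Gamma(U)(E_x)\lesssim\Gamma(u)(B_G(x,C)).
\]
For $R\ge1$ the cells of $B_G(x,R)$ lie in $B=B(x,\min\{4\varepsilon R,1\})$. Applying \eqref{PI} to $U$ on $B$,
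\[
\sum_{B_G(x,R)}|u-U_B|^rm\lesssim\varepsilon^{-\alpha}\int_B|U-U_B|^rd\mu+\Gamma(u)(B_G(x,CR))\lesssim R^\beta\,\Gamma(u)(B_G(x,CR)).
\]
This proves $PI_r(\beta)$ on $G$.

Next let $\varphi$ be given by \eqref{Cap} for the same $B$, and let $u(y)$ be its mean on $E_y$. Then $u=1$ on $B_G(x,R)$ and $u=0$ outside $B_G(x,CR)$. For $y\sim z$, the inequality \eqref{PI} gives $|u(y)-u(z)|^r\lesssim\varepsilon^{\beta-\alpha}\,\Gamma(\varphi)(B(y,4K\varepsilon))$. Summing over the edges, $\En(u)\lesssim R^{\alpha-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
We may assume that $n$ is large. The map sending $E_x$ to $x$ moves points by at most $\varepsilon$. It takes $\mu$ to $m/n$ and $\mu_n$ to $N/n$. Moreover $W_p(\mu_n,\mu)\gtrsim\varepsilon$, since $n$ balls of radius $c\varepsilon$ cover at most half of the measure. These two facts give
\[
W_p^p(\mu_n,\mu)\simeq\varepsilon^p\big(1+T(N,m)/n\big).
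\]
Now apply Theorem \ref{tgraph} and \eqref{MW}, noting that $\varepsilon^pD^{q(s-\alpha/2)}\simeq n^{-q/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cheat}]
The continuous functions in the domain of the form, with their energy measures, form a $2$-energy. Under $(V_\alpha)$ the estimates \eqref{HK} imply $PI_2(\beta)$ and $Cap_2(\beta)$, see \cite{BBK}, \cite{GHL} and \cite[Theorem 1.1]{EB}. (As $X$ is compact and connected, it is enough to have these conditions for small radii.) Theorem \ref{tmain} applies with $r=q=2$ and $p=\beta$. For the gasket, \eqref{HK} holds with $\alpha=\log3/\log2$ and $\beta=\log5/\log2$ by \cite{BP}.
\end{proof}

\subsection{The carpets}

Let $X$ be a generalized Sierpi\'nski carpet. It satisfies $(V_\alpha)$, and its Euclidean and geodesic metrics are comparable. We use the following known result: \emph{for each $1<r<\infty$ there are an exponent $\beta_r$ and an $r$-energy on $X$ satisfying $PI_r(\beta_r)$ and $Cap_r(\beta_r)$.} This is \cite[Theorems 1.2 and 1.5]{MS} for the standard carpet and \cite[Section 4.3, Theorem 4.9]{GSC} in general. Put $s_r=\beta_r/r$.

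\begin{lemma}\label{lbeta}
We have $r\le\beta_r\le\alpha+r-1$. The function $s_r$ is continuous and non-increasing. If $s_r>1$ and $1<t<r$, then $s_t>s_r$.
\end{lemma}

\begin{proof}
The graphs $G$ do not depend on $r$, and Lemma \ref{ldisc} applies to them for every $r$. Take $x,y\in G$ at distance $D$. Let $\kappa_r$ be the least $r$-energy of a function equal to $1$ on $B_G(x,D/8)$ and to $0$ on $B_G(y,D/8)$. By \eqref{means} and \eqref{cutoff}, $\kappa_r\simeq D^{\alpha-\beta_r}$.

A truncated distance function shows that $\kappa_r\lesssim D^{\alpha-r}$. H\"older's inequality along a shortest path shows that $\kappa_r\gtrsim D^{1-r}$. For $t<r$ we have $\kappa_r\le\kappa_t$, since minimizers take values in $[0,1]$, and $(\kappa_t/n)^{1/t}\lesssim(\kappa_r/n)^{1/r}$ by H\"older's inequality. Letting $n\to\infty$ we obtain the bounds for $\beta_r$, as well as $\beta_t\le\beta_r$ and $s_t\ge s_r$. The last two inequalities imply continuity.

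For the final statement we may assume that $t>r/2$. Let $v=v^Q$ be the function of Lemma \ref{lpot} for the exponent $r$ and a cube of level $L-k_0$, and let $g=1_Q|\nabla v|$. By \eqref{thin} with $j=0$,
\[
\sum g^r\lesssim D^\alpha,\qquad\sum g^{r/2}\lesssim D^{\alpha-\gamma}.
\]
By H\"older's inequality the $t$-energy of $v$ is at most $C\sum g^t\lesssim D^{\alpha-\gamma'}$ with some $\gamma'>0$. Now \eqref{means} for the exponent $t$ and the sets $Q$, $G\setminus Q$ gives $D^{ts_r}\lesssim D^{\beta_t-\gamma'}$. Hence $s_t>s_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcarpet}]
By Lemma \ref{lbeta} the function $r\mapsto\beta_r/(r-1)=s_r\,r/(r-1)$ is continuous and strictly decreasing. It tends to $\infty$ as $r\to1$ and to $1$ as $r\to\infty$. So each $p>1$ corresponds to exactly one $r$. If $\alpha<2$, then $s_r\ge1>\alpha/2$ for all $r$, and statement 1 follows from Theorem \ref{tmain}.

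For the Menger sponge $\alpha=\log20/\log3>2$. The slab $|x_1-\frac12|\le\frac12\,3^{-k}$ contains $4^k$ of the $20^k$ cubes of the $k$-th generation, so it has measure $5^{-k}$. Hence the indicator $u$ of $\{x\in G:x_1<\frac12\}$ has $\En(u)\lesssim nD^{-\log5/\log3}$. The inequality \eqref{PI} on the whole of $G$ gives $n\lesssim D^{\beta_r}\En(u)$. Letting $n\to\infty$,
\[
\beta_r\ge\frac{\log5}{\log3}>\frac\alpha2 .
\]
Thus $s_r>\alpha/2$ for $r$ close to $1$, while $s_r\to1<\alpha/2$ as $r\to\infty$. By Lemma \ref{lbeta} there is exactly one $r_c$ with $s_{r_c}=\alpha/2$. Let $p_c$ be the corresponding value of $p$. Then $p>p_c$ if and only if $s_r>\alpha/2$, which is the same as $q(p)/2<p/\alpha$. Statement 2 now follows from Theorem \ref{tmain}.
\end{proof}

\begin{remark}
On the standard carpet $\beta_2>2$, see \cite{BB}. The value $p=2$ therefore corresponds to some $r>2$, and $1<q(2)<2$. So neither bound in \eqref{old} gives the order of the quadratic matching cost.
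\end{remark}

\medskip
\noindent\textbf{List of the main conditions}

\begin{center}
\begin{tabular}{lll}
symbol & formula & meaning\\ \hline
$(V_\alpha)$ & \eqref{V} & regular volume growth\\
$PI_r(\beta)$ & \eqref{PI} & Poincar\'e inequality\\
$Cap_r(\beta)$ & \eqref{Cap} & capacity upper bound\\
$(TH_k)$ & \eqref{thin} & thinness at level $k$
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{ACS} J. Abrahamson, B. Csaba, A. Shokoufandeh, Optimal random matchings on trees and applications, Proceedings of APPROX--RANDOM 2008, Springer, 2008.
\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady, On optimal matchings, Combinatorica 4 (1984), 259--264.
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, Probab. Theory Related Fields 173 (2019), 433--477.
\bibitem{BB} M. T. Barlow, R. F. Bass, Brownian motion and harmonic analysis on Sierpinski carpets, Canad. J. Math. 51 (1999), 673--744.
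\bibitem{BBK} M. T. Barlow, R. F. Bass, T. Kumagai, Stability of parabolic Harnack inequalities on metric measure spaces, J. Math. Soc. Japan 58 (2006), 485--519.
\bibitem{BP} M. T. Barlow, E. A. Perkins, Brownian motion on the Sierpinski gasket, Probab. Theory Related Fields 79 (1988), 543--623.
\bibitem{BL} E. Boissard, T. Le Gouic, On the mean speed of convergence of empirical and occupation measures in Wasserstein distance, Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014), 539--563.
\bibitem{CLPS} S. Caracciolo, C. Lucibello, G. Parisi, G. Sicuro, Scaling hypothesis for the Euclidean bipartite matching problem, Phys. Rev. E 90 (2014), 012118.
\bibitem{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, Colloq. Math. 60/61 (1990), 601--628.
\bibitem{DA} M. D'Achille, Statistical properties of the Euclidean random assignment problem, PhD thesis, Universit\'e Paris-Saclay, 2020.
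\bibitem{EB} S. Eriksson-Bique, On the resistance conjecture, arXiv:2602.05477.
\bibitem{FG} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, Probab. Theory Related Fields 162 (2015), 707--738.
\bibitem{GHO} M. Goldman, M. Huesmann, F. Otto, Quantitative linearization results for the Monge--Amp\`ere equation, Comm. Pure Appl. Math. 74 (2021), 2483--2560.
\bibitem{GHL} A. Grigor'yan, J. Hu, K.-S. Lau, Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces, J. Math. Soc. Japan 67 (2015), 1485--1549.
\bibitem{HK} T. Hyt\"onen, A. Kairema, Systems of dyadic cubes in a doubling metric space, Colloq. Math. 126 (2012), 1--33.
\bibitem{KM} N. Kajino, M. Murugan, On singularity of energy measures for symmetric diffusions with full off-diagonal heat kernel estimates, Ann. Probab. 48 (2020), 2920--2951.
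\bibitem{L} M. Ledoux, On optimal matching of Gaussian samples, Zap. Nauchn. Sem. POMI 457 (2017), 226--264.
\bibitem{MS} M. Murugan, R. Shimizu, First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet, arXiv:2308.06232.
\bibitem{P} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, ESAIM Control Optim. Calc. Var. 24 (2018), 1489--1501.
\bibitem{GSC} Poincar\'e inequalities on generalized Sierpi\'nski carpets, preprint, arXiv:2612.16067.
\bibitem{T} M. Talagrand, Upper and Lower Bounds for Stochastic Processes, 2nd ed., Springer, 2021.
\bibitem{WB} J. Weed, F. Bach, Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance, Bernoulli 25 (2019), 2620--2648.
\bibitem{Y} M. Yang, On singularity of $p$-energy measures on metric measure spaces, arXiv:2505.12468.
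\end{thebibliography}

\end{document}
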